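\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[sc]{mathpazo}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Correlation of tori via Schur's lemma]{Correlation of tori in a $p$-adic quaternion algebra via Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 22E50; Secondary 20C15}

\begin{abstract}
Let $D$ be the quaternion division algebra over a $p$-adic field $F$, with $p$ odd, and let $\pi$ be an irreducible representation of $D^\times/F^\times$. Anandavardhanan and Pattanayak showed that the correlation coefficient in $\pi$ of two perpendicular tori is $2/\dim\pi$ or $0$, according to the sign of the root number. We give a short proof which uses no model of $\pi$ and treats odd and even conductors together. Schur's lemma expresses the coefficient through the character of $\pi$ at one involution, and the Gauss sum for the root number determines this character value. The same method applies to two non-isomorphic tori in any relative position.
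\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\pi$ be an irreducible unitary representation of a compact group $G$, and suppose that each of two closed subgroups $S$ and $T$ has a single line of fixed vectors in $\pi$. Choose unit vectors $v_S$ and $v_T$ on these lines. The number
\[c(\pi;S,T)=|\langle v_S,v_T\rangle|^2\]
does not depend on the choices, and is called the correlation coefficient. It was considered by Gross \cite[\S 8, \S 9]{gro91}; for the tori of ${\rm PGL}_2$ over a finite field, see \cite{aj22,ana25}.

From now on $G=D^\times/F^\times$, where $F$ is a $p$-adic field with $p$ odd and $D$ is the quaternion division algebra over $F$. A torus is the image in $G$ of the multiplicative group of a quadratic subfield of $D$. Tunnell \cite{tun83} determined which tori have fixed vectors in $\pi$, and Prasad \cite[Theorem 4]{pra96} determined how the normalizer of the torus acts on such a vector. Correlation coefficients were computed by Anandavardhanan and Pattanayak \cite{ap23}. They realize $\pi$ as an induced representation, write the fixed vectors in coordinates case by case, and identify the resulting sign by theorems of G\'erardin--Kutzko \cite{gk80} and Fr\"ohlich--Queyrut \cite{fq73}. Our purpose is to prove their main theorem without any of these steps.

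Let $S$ and $T$ be the tori of $F(i)$ and $F(j)$, where $i$ and $j$ have trace zero. We call them \emph{perpendicular} if $ij=-ji$. For distinct tori, this is the same as asking that the normalizer $N(S)$ meet $T$ non-trivially. We write $f(\pi)$ for the conductor of $\pi$, which is automatically minimal among twists when $\dim\pi>1$, and $\varepsilon(\pi)$ for the Godement--Jacquet root number (see Section \ref{invariant}).

\begin{theorem}\label{thm-main}
Let $\pi$ be an irreducible representation of $G$ with $\dim\pi>1$, and let $S$ and $T$ be perpendicular tori with non-zero fixed vectors in $\pi$. If $f(\pi)$ is odd, assume that $S$ and $T$ are non-isomorphic. Then $\varepsilon(\pi)=\pm1$ and
\[c(\pi;S,T)=\frac{1+\varepsilon(\pi)}{\dim\pi}.\]
\end{theorem}

\begin{remark}\label{rmk-odd}
For odd conductor this is \cite[Theorem 1.1]{ap23}. Perpendicularity is stated there in the paragraph after the theorem, and it holds for the embeddings used in the proof. It has to be read as a hypothesis. Indeed, by Schur orthogonality the mean of $c(\pi;S,gTg^{-1})$ over $g\in G$ is $1/\dim\pi$, so the coefficient does depend on the embeddings, contrary to \cite[Remark 4]{ap23}. Theorem \ref{thm-general} below covers all embeddings.
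\end{remark}

\begin{remark}\label{rmk-even}
For even conductor this is \cite[Theorem 1.2]{ap23}, except that the sign is printed there as $(-1)^{f(\pi)/2}\varepsilon(\pi)$. With the Godement--Jacquet normalization, which agrees with that of \cite{ap23} in odd conductor, the extra factor should be omitted. The signs are compared in Section \ref{compare}.
\end{remark}

Our second result drops perpendicularity. We call $S$ and $T$ \emph{transversal} if $ij\notin F^\times(1+\mathcal P_D)$, where $\mathcal P_D$ is the maximal ideal of the ring of integers of $D$. Perpendicular tori are transversal, and so are any two non-isomorphic tori. Write
\begin{equation}\label{def-k}
ij=\tau+k \quad (\tau\in F,\ \Tr k=0), \qquad \lambda=\Nm(k)/\Nm(ij),
\end{equation}
where $\Tr$ and $\Nm$ are the reduced trace and norm.

\begin{theorem}\label{thm-general}
Keep the assumptions of Theorem \ref{thm-main}, with ``perpendicular'' weakened to ``transversal'', and let $\chi$ be the character of $\pi$. Then
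\[2\dim\pi\cdot c(\pi;S,T)=
\begin{cases}
2+\chi(ij) &\text{if $\lambda$ is a square in $F$,}\\
2+\varepsilon(\pi)\chi(ijk) &\text{otherwise.}
\end{cases}\]
When $f(\pi)$ is odd, only the first case occurs.
\end{theorem}

Here is the idea of the proof of Theorem \ref{thm-main}. By Schur's lemma, the average of $\pi$ over the conjugacy class of the involution $k$ is the scalar $\chi(k)/\dim\pi$. This class is a $p$-adic sphere, on which $S$ and $T$ give longitude and latitude (Lemma \ref{euler}). In these coordinates, the matrix coefficient of the average at $v_S$ is, up to sign, the squared length of the projection of $v_S$ onto the vectors fixed by the subgroup of index two in $T$. It remains to know that $\chi(k)=2\varepsilon(\pi)$ and that $N(S)$ acts on $v_S$ through $\varepsilon(\pi)$, and both facts come from the Gauss sum (Proposition \ref{signs}). The theorems are proved in Section \ref{correlation}, where we also return to the formulas of \cite[Theorems 1.3 and 1.4]{ap23}. Apart from the elementary structure of $D$, the proofs of the two theorems quote only the expression (\ref{gauss}) of the root number as a Gauss sum. Unlike \cite{ap23}, they do not produce the fixed vectors explicitly.

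\section{Tori and involutions in $D^\times/F^\times$}\label{prelim}

Let $q$ be the order of the residue field of $F$, and let $\nu:D^\times\to\mathbb Z$ be the valuation, so that $\nu(F^\times)=2\mathbb Z$. The rings of integers and their maximal ideals are $\mathcal O_F\supset\mathcal P_F$ and $\mathcal O_D\supset\mathcal P_D$. Fix a root of unity $\zeta\in D$ of order $q^2-1$ and a uniformizer $\varpi$ with $\varpi\zeta\varpi^{-1}=\zeta^q$. With $M=F(\zeta)$ and $\Delta=\zeta^{(q+1)/2}$, the space of elements of trace zero is $D^0=F\Delta\oplus M\varpi$. We use the same letter for an element of $D^\times$ and its image in $G$. Haar measures on compact groups have mass one.

Let $U_0$ and $U_r$ ($r\geq1$) be the images in $G$ of $\mathcal O_D^\times$ and $1+\mathcal P_D^r$. The group $U_1$ is pro-$p$, and $G/U_1$ is dihedral of order $2(q+1)$ with rotation subgroup $U_0/U_1$. For $r\geq1$, the group $U_r/U_{r+1}$ is central in $U_1/U_{r+1}$, and $x\mapsto1+x$ induces
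\begin{equation}\label{graded}
(D^0\cap\mathcal P_D^r)/(D^0\cap\mathcal P_D^{r+1})\cong U_r/U_{r+1}.
\end{equation}

\subsection{Involutions}

The involutions of $G$ are the images of the non-zero elements of $D^0$. By Skolem--Noether, two of them are conjugate exactly when their norms agree modulo squares. There is one class with $\nu$ even and there are two with $\nu$ odd; we speak of even and odd involutions. A torus $T$ contains a unique involution $j$, and we put $T_r=T\cap U_r$. If $j$ is even, then $T$ is unramified and maps onto $U_0/U_1$. If $j$ is odd, then $T$ is ramified and $T=T_1\times\langle j\rangle$. The elements anticommuting with $j$ are involutions which invert $T$, and they form the non-trivial coset of $T$ in $N(T)$.

Every $g\in D^\times$ is $a+b$ with $a\in F(j)$ and $bj=-jb$. Its inverse in $G$ is $\bar a-b$, which equals $(ja)^{-1}g(j\bar a)$ if $a\neq0$. Thus $g^{-1}\in TgT$ for all $g$, and Gelfand's trick gives $\dim\pi^T\leq1$ for every irreducible $\pi$.

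\subsection{Euler angles}

Transversality means that $ij\notin U_1$. It holds for perpendicular tori because $U_1$ contains no involution, and for non-isomorphic tori because elements of $U_1$ have square norm. Of two transversal tori at least one is ramified, since the cyclic group $U_0/U_1$ has only one involution. The next lemma is the analogue of the parametrization of ${\rm SO}(3)$ by rotations about three axes.

\begin{lemma}\label{euler}
Let $S$ and $T$ be transversal, with $T$ ramified, and let $k$ be as in {\rm(\ref{def-k})}. Then $k$ anticommutes with $i$ and $j$, and $\nu(k)=\nu(ij)$. If $E$ is the torus containing $k$, then multiplication
\[S\times T_1\times E\longrightarrow G\]
carries the product of the Haar measures to the Haar measure.
\end{lemma}

\begin{proof}
Since $k=\frac12(ij-ji)$, it anticommutes with $i$ and $j$, and $\nu(k)\geq\nu(ij)$. Strict inequality would put $ij=\tau+k$ in $U_1$. As $j$ is odd, exactly one of $S$ and $E$ is therefore unramified, and $S/S_1\times E/E_1\to G/U_1$ is a bijection. So it is enough to treat $S_1\times T_1\times E_1\to U_1$.

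For $x\in Fi$, $y\in Fj$ and $z\in Fk$ we have
\[\nu(x+y+z)=\min\{\nu(x+y),\nu(z)\}=\min\{\nu(x),\nu(y),\nu(z)\}.\]
The first equality holds because conjugation by $k$ preserves $\nu$, fixes $z$ and negates $x+y$. A failure of the second would give $-xy^{-1}\in1+\mathcal P_D$, against transversality. By (\ref{graded}), the group $U_r/U_{r+1}$ is thus the direct product of $S_r/S_{r+1}$, $T_r/T_{r+1}$ and $E_r/E_{r+1}$. Since it is central in $U_1/U_{r+1}$, induction on $r$ shows that $S_1/S_r\times T_1/T_r\times E_1/E_r\to U_1/U_r$ is a bijection for all $r$.
\end{proof}

\section{Invariant vectors and the root number}\label{invariant}

Let $\pi$ be an irreducible representation of $G$ of dimension $d>1$. Its character satisfies $\chi(g^{-1})=\chi(g)$, because $g$ is conjugate to $\bar g$. Let $n\geq0$ be the least integer such that $\pi$ is trivial on $U_{n+1}$, so that $f(\pi)=n+2$. Since $U_n$ is normal, it fixes no non-zero vector. Twisting by a character of $D^\times$ cannot lower the conductor: for $n\geq1$ the group $U_n$ is represented by elements of norm one, and for $n=0$ a lower conductor would force $d=1$.

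Let $\Psi$ be an additive character of $F$ which is trivial on $\mathcal P_F$ but not on $\mathcal O_F$, and put $X=\{x\in D:\nu(x)=-n\}$. The root number $\varepsilon=\varepsilon(\pi)$ has absolute value one and is given by the non-abelian Gauss sum
\begin{equation}\label{gauss}
\varepsilon\cdot{\rm Id}=C\int_X\Psi(\Tr x)\,\pi(x^{-1})\,dx,\qquad C>0,
\end{equation}
where $dx$ is an additive Haar measure; see \cite{bf83} or \cite[\S 55]{bh06}. This is the functional equation of \cite{gj72} for the characteristic function of $1+\mathcal P_D^{n+1}$.

\begin{lemma}\label{values}
\begin{enumerate}
\item If $w$ is an involution with $\nu(w)\not\equiv n \pmod 2$, then $\chi(w)=0$.
\item The sum of the values of $\chi$ on the one or two classes of involutions with $\nu(w)\equiv n\pmod 2$ is a positive multiple of $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $n=0$, then $\pi$ is a two dimensional representation of a dihedral group and $w$ is a reflection. Let $n\geq1$ and $x\in D^0\cap\mathcal P_D^n$. The element $wx+xw$ lies in $F$, so its valuation exceeds the odd number $\nu(w)+n$. By (\ref{graded}), $w$ inverts $U_n/U_{n+1}$. The characters of this group occurring in $\pi$ are non-trivial and of odd order, so $\pi(w)$ permutes their eigenspaces without preserving any of them.

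(2) By (\ref{gauss}), $\varepsilon$ is a positive multiple of $\int_X\Psi(\Tr x)\chi(x)\,dx$. Replace $x$ by $ux$ and average over $u\in\mathcal O_F^\times$. As $\chi(ux)=\chi(x)$, the integral becomes
\[\frac{q}{q-1}\int_{X_1}\chi(x)\,dx-\frac1{q-1}\int_{X_0}\chi(x)\,dx,\qquad X_r=\{x\in X:\Tr x\in\mathcal P_F^r\}.\]
The set $X_0$ is stable under multiplication by $1+\mathcal P_D^n$ (by $\mathcal O_D^\times$ if $n=0$), and $\pi^{U_n}=0$, so the second term vanishes. Next, $X_1=(X\cap D^0)+\mathcal P_F$, and adding an element of $\mathcal P_F$ to $x\in X$ does not change its class modulo $U_{n+1}$. Hence $\varepsilon$ is a positive multiple of the mean of $\chi$ over $X\cap D^0$. If $n$ is even, this set lies in one class. If $n$ is odd, it is divided equally between the two odd classes, which are exchanged by $y\Delta+m\varpi\mapsto y\Delta+\zeta m\varpi$ ($y\in F$, $m\in M$).
\end{proof}

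\begin{proposition}\label{signs}
We have $\varepsilon=\pm1$, and the following hold.
\begin{enumerate}
\item For $n$ even, the tori with non-zero fixed vectors are the ramified ones. For $n$ odd, they are the unramified ones and those in exactly one of the two ramified classes.
\item If $T$ is such a torus and $w\in N(T)\setminus T$, then $\pi(w)v_T=\varepsilon v_T$.
\item If moreover $T$ is ramified and $\nu(w)\equiv n\pmod 2$, then $\chi(w)=2\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
For any torus $T$ and any $w\in N(T)\setminus T$, the number
\[\delta(T)=\int_T\chi(wt)\,dt\]
is the trace of the involution $w$ on $\pi^T$. It is $0$ if $\pi^T=0$, and otherwise it is the sign by which $w$ acts on $v_T$. The norms from a quadratic extension form two square classes, so $wT$ is divided equally between two classes of involutions. For $T$ unramified, these are the two odd classes. For $T$ ramified, with involution $j$, they are the classes of $w$ and $wj$; one is even, and the other is the odd class of norm $\Nm(\Delta)\Nm(j)$. Let $a$ be the value of $\chi$ on the even class, and $b,b'$ its values on the odd classes. On the unramified class and the two ramified classes of tori, $2\delta$ thus takes the values
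\[b+b',\qquad a+b,\qquad a+b',\]
and each of these lies in $\{0,\pm2\}$.

Now apply Lemma \ref{values}. If $n$ is even, then $b=b'=0$ and $a$ is a positive multiple of $\varepsilon$, so the three values are $0,2\varepsilon,2\varepsilon$. If $n$ is odd, then $a=0$ and $b+b'$ is a positive multiple of $\varepsilon$, so $b+b'=2\varepsilon$ and $\{b,b'\}=\{0,2\varepsilon\}$. This proves that $\varepsilon=\pm1$, as well as (1) and (2). In (3) we have $2\varepsilon=\chi(w)+\chi(wj)$, and the last term is zero by Lemma \ref{values}(1).
\end{proof}

\begin{remark}
The statements of this section are known, and we have proved them to keep the paper independent of the classification of representations. Part (1) of the proposition is contained in \cite{tun83}, part (2) is due to Prasad \cite[Theorem 4]{pra96}, and the character values can be found from the explicit models (cf.\ \cite{hsy93}). Averaging over the base field is the classical way to evaluate the Gauss sum of a character of a quadratic extension which is trivial on that field (cf.\ \cite{fq73}).
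\end{remark}

\section{Correlation Coefficients}\label{correlation}

Let $\pi$, $S$ and $T$ be as in either theorem. Both statements are symmetric in $S$ and $T$, so we take $T$ to be ramified. By Proposition \ref{signs}(1), $S$ is unramified exactly when $n$ is odd. Hence $\nu(k)=\nu(i)+\nu(j)\equiv n\pmod2$, and Proposition \ref{signs}(3) gives $\chi(k)=2\varepsilon$.

Consider the spherical function $\phi(g)=\langle\pi(g)v_S,v_S\rangle$. It is invariant under $S$ on both sides, and $\phi(gw)=\varepsilon\phi(g)$ whenever $w$ anticommutes with $i$, by Proposition \ref{signs}(2). For $e\in E$, Schur's lemma and Lemma \ref{euler} give
\begin{equation}\label{schur}
\frac{\chi(e)}{d}=\int_G\phi(geg^{-1})\,dg=\int_{T_1}\phi(tet^{-1})\,dt.
\end{equation}
Take $e=k$. Then $\phi(tkt^{-1})=\phi(t^2k)=\varepsilon\phi(t^2)$, and squaring is an automorphism of $T_1$. Therefore
\begin{equation}\label{half}
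\int_{T_1}\phi(t)\,dt=\frac{\varepsilon\chi(k)}{d}=\frac2d.
\end{equation}
Since $\int_T\pi(t)\,dt$ is the orthogonal projection onto $\mathbb Cv_T$, and $T=T_1\sqcup T_1j$, we obtain
\begin{equation}\label{split}
c(\pi;S,T)=\int_T\phi(t)\,dt=\frac1d+\frac I2,\qquad\text{where } I=\int_{T_1}\phi(tj)\,dt.
\end{equation}

\subsection{Perpendicular tori}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Here $j$ anticommutes with $i$, so $\phi(tj)=\varepsilon\phi(t)$. Thus $I=2\varepsilon/d$ by (\ref{half}), and (\ref{split}) gives $c(\pi;S,T)=(1+\varepsilon)/d$.
\end{proof}

\subsection{Transversal tori}

In general, $I$ is again an instance of (\ref{schur}), after a linear change of variable.

\begin{proof}[Proof of Theorem \ref{thm-general}]
For $g=a+b\in D^\times$, with $a\in F(i)$ and $bi=-ib$, we have $\Nm(g)=\Nm(a)+\Nm(b)$. Put $\sigma(g)=\Nm(b)/\Nm(g)$, so that
\[\sigma(j)=\sigma(ij)=\lambda,\qquad \sigma(gk)=1-\sigma(g).\]
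If $\sigma(g')=\sigma(g)$, then $g'=\alpha a+\beta b$ with $\alpha,\beta\in F(i)^\times$ of equal norm. By Hilbert's Theorem 90 we can write $\alpha=ss'$ and $\beta=s\bar s'$ with $s,s'\in F(i)^\times$, and then $g'=sgs'$. Hence $\phi=\Phi\circ\sigma$ for some function $\Phi$.

Each element of $T_1$ has a unique representative of norm one in $1+\mathcal P_D$, namely $t=\sqrt{1+z^2}+z$ with $z\in Z=Fj\cap\mathcal P_D$. The map $z\mapsto t$ is an isometry, so it matches the Haar measures of $Z$ and $T_1$. As $z$ is a scalar multiple of $j$, we find $\sigma(t)=-\lambda z^2$ and $\sigma(tj)=\lambda(1+z^2)$. Using also $\phi(tjk)=\varepsilon\phi(tj)$, we get
\begin{equation}\label{first}
I=\int_Z\Phi\big(\lambda(1+z^2)\big)\,dz=\varepsilon\int_Z\Phi(1-\lambda-\lambda z^2)\,dz.
\end{equation}
For $e=x+yk\in E$, with $x,y\in F$, we have $tet^{-1}=x+yt^2k$, and $\sigma(x+ytk)=\sigma(e)\sigma(tk)$. Replacing $t^2$ by $t$ therefore turns (\ref{schur}) into
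\begin{equation}\label{second}
\frac{\chi(e)}d=\int_Z\Phi\big(\sigma(e)(1+\lambda z^2)\big)\,dz.
\end{equation}

By Lemma \ref{euler}, $\lambda$ is a unit. If it is a square, take $e=ij$ and replace $z$ by $z/\sqrt\lambda$ in (\ref{second}). Comparison with (\ref{first}) gives $I=\chi(ij)/d$. This applies when $n$ is odd, for then $\nu(\tau)>\nu(k)$ and $\lambda\equiv1 \pmod{\mathcal P_F}$.

If $\lambda$ is not a square, then $\lambda-1$ is a unit. Also $\lambda/(\lambda-1)=k^2/\tau^2$ is not a square in $F$, so $\lambda-1$ is a square. Take $e=ijk$, for which $\sigma(e)=1-\lambda$, and replace $z$ by $z/\sqrt{\lambda-1}$ in (\ref{second}). Now (\ref{first}) gives $I=\varepsilon\chi(ijk)/d$. In both cases the theorem follows from (\ref{split}).
\end{proof}

\subsection{Compatibility with the explicit construction}\label{compare}

We finish by translating the results into the parameters of \cite[\S 2]{ap23}; nothing above depends on this. Put $K=F(\varpi)$ and $L=F(\zeta\varpi)$. A minimal character $\psi$ of $K^\times/F^\times$ or $M^\times/F^\times$ gives a representation $\pi={\rm Ind}_H^G\theta$. Here $H$ contains the corresponding torus, and is the semidirect product of a normal pro-$p$ subgroup with $A=\langle\varpi\rangle$ or $A=\langle\zeta\rangle$. Let $1\neq e\in A$. By Schur--Zassenhaus, a conjugate $geg^{-1}$ lying in $H$ is $H$-conjugate into $A$. So $g$ lies in one of the two cosets of $H$ which meet the normalizer of the torus, and
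\[\chi(e)=\tr\theta(e)+\tr\theta(e^{-1}).\]

Suppose that $\psi$ is a character of $K^\times$. Then $\theta$ is a character extending $\psi$, so $\chi(\varpi)=2\psi(\varpi)$. The proof of Proposition \ref{signs} shows that $\varepsilon(\pi)=\psi(\varpi)$ and that the ramified tori with fixed vectors are the conjugates of $F(\Delta\varpi)$. These include $K$ if $q\equiv3\pmod 4$, and $L$ if $q\equiv1\pmod 4$. Both $K$ and $L$ are perpendicular to $M$, so Theorem \ref{thm-main} gives \cite[Theorem 1.3]{ap23}.

Suppose that $\psi$ is a character of $M^\times$, and write $f(\pi)=2m+2$. For $m$ even, $\theta$ is again a character extending $\psi$. For $m$ odd, $\theta|_A$ is the regular representation of $A$ with one character removed (cf.\ \cite[\S 22]{bh06}). The normalization $\det\theta|_A=\psi^q$ used in \cite{ap23} makes the missing character $\eta\psi$, where $\eta(\zeta)=-1$, and so $\tr\theta(e)=-\eta(e)\psi(e)$. For $i=\varpi$ and $j=\zeta\varpi$ we have $ij=\zeta^{-1}$ and $k=\Delta$ in $G$, and $\lambda$ is $-1$ times a square. The equality $\chi(\Delta)=2\varepsilon(\pi)$ and Theorem \ref{thm-general} now give
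\[\varepsilon(\pi)=\kappa\,\psi(\Delta),\qquad c(\pi;K,L)=\frac{|1+\kappa\,\psi(\zeta)|^2}{2\dim\pi},\qquad\text{where }\kappa=(-1)^{m(q-1)/2}.\]
For $m=0$, the first formula is the classical value $q\psi(\Delta)$ of the Gauss sum of $\psi$ over $\mathbb F_{q^2}$. The sign written $(-1)^{f(\pi)/2}\varepsilon(\pi)$ in \cite{ap23} is $\psi(\Delta)$, and the second formula is \cite[Theorem 1.4]{ap23} when $\kappa=1$. Thus the two computations of the correlation coefficient agree unless $m$ is odd and $q\equiv3\pmod4$. In that case the factor $\kappa=-1$ has to be inserted in \cite[\S 5.2]{ap23}, where the $q$-dimensional operator $\theta(\zeta)$ is replaced by the scalar $\psi(\zeta)$.

\begin{thebibliography}{HSY93}

\bibitem[Ana25]{ana25} U. K. Anandavardhanan, \emph{Simultaneous nonvanishing of the correlation constant}, arXiv:2507.14616.

\bibitem[AJ22]{aj22} U. K. Anandavardhanan and A. Jana, \emph{Orthogonality of invariant vectors}, arXiv:2106.01929.

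\bibitem[AP23]{ap23} U. K. Anandavardhanan and B. Pattanayak, \emph{Toric periods for a $p$-adic quaternion algebra}, arXiv:2304.09765. Our references are to the arXiv version.

\bibitem[BF83]{bf83} C. J. Bushnell and A. Fr\"ohlich, \emph{Gauss sums and $p$-adic division algebras}, Lecture Notes in Math. 987, Springer, 1983.

\bibitem[BH06]{bh06} C. J. Bushnell and G. Henniart, \emph{The local Langlands conjecture for ${\rm GL}(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.

\bibitem[FQ73]{fq73} A. Fr\"ohlich and J. Queyrut, \emph{On the functional equation of the Artin $L$-function for characters of real representations}, Invent. Math. \textbf{20} (1973), 125--138.

\bibitem[GK80]{gk80} P. G\'erardin and P. Kutzko, \emph{Facteurs locaux pour ${\rm GL}(2)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 349--384.

\bibitem[GJ72]{gj72} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

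\bibitem[Gro91]{gro91} B. H. Gross, \emph{Some applications of Gelfand pairs to number theory}, Bull. Amer. Math. Soc. (N.S.) \textbf{24} (1991), 277--301.

\bibitem[HSY93]{hsy93} H. Hijikata, H. Saito and M. Yamauchi, \emph{Representations of quaternion algebras over local fields and trace formulas of Hecke operators}, J. Number Theory \textbf{43} (1993), 123--167.

\bibitem[Pra96]{pra96} D. Prasad, \emph{Some applications of seesaw duality to branching laws}, Math. Ann. \textbf{304} (1996), 1--20.

\bibitem[Tun83]{tun83} J. B. Tunnell, \emph{Local $\epsilon$-factors and characters of ${\rm GL}(2)$}, Amer. J. Math. \textbf{105} (1983), 1277--1307.

\end{thebibliography}

\end{document}
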